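\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\gf}{\mathbb F}
\newcommand{\kb}{\overline k}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tom}{\widetilde\omega}

\begin{document}
\title{$2$-to-$1$ polynomials of arbitrary degree over $\gf_{2^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Mesnager and Qu proved that no polynomial of degree $5$ is $2$-to-$1$ over $\gf_{2^n}$ when $n>9$. We treat every degree $d$ with $2^n\ge 4d^6$. First, a $2$-to-$1$ polynomial of degree $d$ exists if and only if $d$ is even and coprime to $2^n-1$. Second, the indecomposable $2$-to-$1$ polynomials form exactly four explicit classes. Third, every indecomposable component of an arbitrary $2$-to-$1$ polynomial either is an exceptional polynomial or belongs to one of these classes, and we give a necessary and sufficient condition for such a composition to be $2$-to-$1$.
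\end{abstract}

\begin{IEEEkeywords}
$2$-to-$1$ mapping, Exceptional polynomial, Monodromy group, Hasse-Weil bound.
\end{IEEEkeywords}

\section{Introduction}
A mapping of $\gf_{2^n}$ to itself is \emph{$2$-to-$1$} if it takes each of its values exactly twice. Such mappings underlie hyperovals, APN functions, bent functions and cyclic difference sets; see \cite{MQ,DD}.

Their classification has so far proceeded one degree at a time. Mesnager and Qu \cite{MQ} settled the degrees up to $4$. Li, Mesnager and Qu \cite{LMQ} used the Hasse-Weil bound to show that degree $5$ does not occur for $n>9$, and treated smaller $n$ by computer. The recent account in \cite{LLZ} also stops at degree $5$. Galois theory was used to construct examples in \cite{BGT}.

In this paper we handle all degrees $d$ with $2^n\ge4d^6$. Theorem \ref{degrees} determines the degrees that occur, and in particular excludes every odd degree. Theorem \ref{main} shows that the indecomposable $2$-to-$1$ polynomials are those of Table I, and that every $2$-to-$1$ polynomial is composed of these and of exceptional polynomials. Corollary \ref{six} makes the result fully explicit for $d\equiv2\pmod4$.

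The polynomials of Table I have close relatives among the exceptional polynomials. Class I consists of sublinearized polynomials \cite{Co90}. Class II is of the dihedral type found by Guralnick, M\"uller and Zieve (see \cite{GM} and \cite[\S1]{GRZ}). Class III consists of the M\"uller-Cohen-Matthews polynomials \cite{CM}, whose $2$-to-$1$ behaviour is known from Dillon and Dobbertin \cite{DD}. Class IV was constructed by Guralnick, Rosenberg and Zieve \cite{GRZ}. We have not found the $2$-to-$1$ property of Class II, or of Class IV beyond degree $6$, in the literature. Our main point, however, is that the list is complete.

The proof of Theorem \ref{degrees} adapts Lenstra's proof of the Carlitz-Wan conjecture \cite{CF}. For Theorem \ref{main} we follow Fried, Guralnick and Saxl \cite{FGS,GS} in exploiting the transitive inertia group at infinity. This part depends on the classification of finite simple groups. Affine monodromy groups are handled by a genus argument (Proposition \ref{affine}).

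Section II collects known results. Section III determines the degrees, Section IV presents the four classes, Section V proves the classification, and Section VI concludes. Throughout, $q=2^n$ and $k=\gf_q$. Two polynomials are \emph{equivalent} if they differ by composition on both sides with polynomials of degree $1$ over $k$. A polynomial of degree greater than $1$ is \emph{indecomposable} if it is not a composition of polynomials of lower degree over $k$. We write $\mu_r$ for the group of $r$-th roots of unity in $\kb$, and $D_r(X,a)$ for the Dickson polynomial, so that $D_r(z+a/z,a)=z^r+(a/z)^r$.

\section{Preliminaries}
\subsection{Monodromy groups}
The following facts are standard; see \cite{FGS,GZ}. Let $f\in k[X]$ have degree $d$ and be separable, that is, $f'\ne0$. Let $A$ and $G$ be the Galois groups of $f(X)-t$ over $k(t)$ and $\kb(t)$, acting on the set $\Omega$ of roots. Let $E$ be the curve over $\kb$ defined by the splitting field.

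The group $G$ is transitive and normal in $A$, and $A/G$ is generated by the \emph{Frobenius coset} $\sigma G$. If $b\in k$ is not a branch point, then the number of solutions of $f(x)=b$ in $k$ equals the number $\fix(\tau)$ of fixed points of some $\tau\in\sigma G$. Decompositions of $f$ correspond to block systems of $A$.

An inertia group $I$ over $t=\infty$ is transitive, and $I=P\rtimes C$ with $P$ a $2$-group and $C$ cyclic of odd order. We choose $\sigma$ to normalize $I$, to act on $I/P$ as the $q$-th power, and to fix a point.

If a permutation $\tau$ normalizes a permutation group $N$, then
\begin{equation}\label{avg}
\frac1{|N|}\sum_{\nu\in N}\fix(\tau\nu)=\#\{\text{$\tau$-stable orbits of $N$}\}.
\end{equation}
A transitive $G$-set $\Lambda$ defines a quotient of $E$ whose genus $\gamma$ satisfies
\begin{equation}\label{RH}
2\gamma-2=-2|\Lambda|+\sum_b\sum_{i\ge0}\frac{|\Lambda|-\orb_\Lambda(I_i(b))}{|I_0(b):I_i(b)|}.
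\end{equation}
Here $I_i(b)$ are the ramification groups over $b$, and $\orb$ counts orbits. For $\Lambda=\Omega$ the double sum equals $2d-2$.

We call $f$ \emph{exceptional} if every element of $\sigma G$ has exactly one fixed point. Then $f$ permutes $k$. Compositions of such polynomials with $X^2$ are also called exceptional.

\subsection{Known results on polynomials}
\begin{Lemma}\label{FGS}\cite{FGS}, \cite[Theorem 1.1]{GRZ}
Let $f$ be separable, indecomposable and exceptional. Then $A$ is solvable of odd prime degree, or affine of degree $2^m$, or isomorphic to $\mathrm{P\Gamma L}_2(2^j)$.
\end{Lemma}

For $Q=2^j\ge4$ put $W(X)=X+X^2+X^4+\dots+X^{Q/2}$. For $r\mid Q+1$ and $a\in k\setminus\gf_2$ define the following polynomials of degree $Q(Q-1)/2$:
\begin{align*}
M_r&=X^{-Q}\,W(X^r)^{(Q+1)/r},\\
N_a&=\Big(\frac{W(X)+a}{X}\Big)^Q\Big(W(X)+\frac{W(X)+a}{a+1}\,W\Big(\frac{(a^2+a)X}{(W(X)+a)^2}\Big)\Big).
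\end{align*}

\begin{Lemma}\label{GZ}\cite[Theorems 1.6 and 2.1, \S4]{GZ}, \cite[Theorem 1.2]{GRZ}
Let $f$ be separable of degree $Q(Q-1)/2$, and suppose that $A$ has a transitive normal subgroup $\SL_2(Q)$. Then $G=\SL_2(Q)$, unless $Q=4$ and $G=S_5$. If $G=\SL_2(Q)$, then:
\begin{enumerate}[(a)]
\item a point stabilizer is dihedral of order $2(Q+1)$, the group $I$ is a Borel subgroup, and $f$ has at most one finite branch point;
\item $f$ is equivalent over $\kb$ to some $M_r$, or over $k$ to some $N_a$.
\end{enumerate}
Conversely, every $M_r$ and $N_a$ has $G=\SL_2(Q)$ and is indecomposable.
\end{Lemma}

\subsection{Known results on finite groups}
\begin{Lemma}\label{linear}
Let $G_0$ be a group of $\gf_2$-linear maps of $\gf_{2^m}$ that contains $\mu_r\le\gf_{2^m}^*$ and has the same orbits as $\mu_r$.
\begin{enumerate}[(a)]
\item \cite{McC} If $r<2^m-1$, then $G_0\le\Gamma\mathrm L_1(2^m)$.
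\item \cite{Kan} If $r=2^m-1$, then $\GL_u(2^s)\trianglelefteq G_0\le\Gamma\mathrm L_u(2^s)$ for some $u,s$ with $us=m$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{simple}
Let $T$ be a nonabelian simple group.
\begin{enumerate}[(a)]
\item \cite{Gur} If $T$ acts transitively on $2^a>1$ points, then $a\ge3$ and the action is the natural one of $A_{2^a}$, or of $\PSL_2(p)$ with $p=2^a-1$ prime.
\item \cite{Asch} If all Sylow subgroups of odd order are cyclic, then $T$ is $\SL_2(2^j)$, $\PSL_2(p)$ with $p$ prime, $\mathrm{Sz}(2^j)$ or $J_1$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{LX}\cite[Theorem 1.1, Remark (ii), Proposition 4.1]{LX}
Let $G=HK$ be almost simple with socle $T$, where $H$ is solvable and $K$ is core-free.
\begin{enumerate}[(a)]
\item If $K$ is solvable, then either $(G,H,K)$ is in \cite[Table 4.1]{LX} up to interchanging $H$ and $K$, or $T=\PSL_2(Q)$. In the latter case one of $H\cap T$, $K\cap T$ lies in a dihedral group of order $2(Q+1)/\gcd(2,Q-1)$, and the other lies between a Borel subgroup and its unipotent radical $U$.
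\item If $K$ is not solvable, then $T$ is alternating as in \cite[Proposition 4.3]{LX}, sporadic as in \cite[Proposition 4.4]{LX}, classical as in the $28$ rows of \cite[Table 1.2]{LX}, or, up to isomorphism, as in one of the following cases.
\begin{enumerate}[(i)]
\item $K\cap T$ lies between the stabilizers of a vector $v$ and of the line $\langle v\rangle$. Here $v$ is a nonzero vector in a linear space of dimension at least $3$, or a nonsingular vector in a unitary space of dimension at least $4$ or in a nondegenerate orthogonal space of dimension at least $5$.
\item $T=\mathrm{Sp}_{2u}(Q)$ with $Q$ even and $u\ge2$, and $\Omega_{2u}^\pm(Q)\le K\cap T\le\mathrm O_{2u}^\pm(Q)$.
\end{enumerate}
\end{enumerate}
\end{Lemma}

\section{The degrees of $2$-to-$1$ polynomials over $\gf_{2^n}$}
We call a separable polynomial \emph{$2$-bounded} if $\fix(\tau)\le2$ for all $\tau\in\sigma G$. We say that it has \emph{type $2$} if $\fix(\tau)\in\{0,2\}$ for all $\tau\in\sigma G$.

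\begin{Lemma}\label{basic}
Let $f$ be $2$-bounded of degree $d$.
\begin{enumerate}[(a)]
\item $f$ is exceptional or has type $2$.
\item $\gcd(d,q-1)=1$. If $d$ is odd, then $f$ is exceptional.
\item Let $f=g\circ h$. Then $h$ is $2$-bounded. If $h$ is exceptional, then $g$ is $2$-bounded. If $f$ is exceptional, so is $g$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $p_i$ be the proportion of elements of $\sigma G$ with $i$ fixed points. By (\ref{avg}) we have $p_1+2p_2=1$. Applied to pairs of distinct points, (\ref{avg}) shows that $2p_2$ is an integer. So $p_1\in\{0,1\}$.

(b) Let $d_0$ be the odd part of $d$. The orbits of $P$ form a cyclic quotient of $I/P$ of order $d_0$, on which $\sigma$ acts as the $q$-th power. Thus $\sigma$ stabilizes $\gcd(d_0,q-1)$ orbits. This odd number is at most $2$ by (\ref{avg}), so it is $1$. If $d$ is odd, the orbits of $P$ are points, so $\fix(\sigma)=1$ and (a) applies.

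(c) The roots of $f(X)-t$ map onto those of $g(X)-t$. The elements of $\sigma G$ that stabilize a fibre induce on it exactly the Frobenius coset of $h$. This gives the first two claims. If $f$ is exceptional, every element of $\sigma G$ fixes at least one root of $g(X)-t$, hence exactly one by (\ref{avg}).
\end{proof}

\begin{Lemma}\label{weil}
Let $f$ be separable of degree $d$, with $q\ge4d^6$. If $f$ takes no value more than twice on $k$, then $f$ is $2$-bounded.
\end{Lemma}
\begin{proof}
Suppose that an element of $\sigma G$ fixes three points. The $G$-orbit $\Lambda$ of this ordered triple is $A$-invariant. It therefore defines an absolutely irreducible curve $Y$ over $k$, of degree $N=|\Lambda|\le d(d-1)(d-2)$ over the $t$-line.

An element of $G$ moving $e$ points of $\Omega$ moves at most $3eN/d$ points of $\Lambda$. Averaging over a subgroup $H$ gives
$$N-\orb_\Lambda(H)\le \frac{3N}{d}\,(d-\orb_\Omega(H)).$$
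We apply this to every term of (\ref{RH}) except the one with $b=\infty$ and $i=0$. That term is less than $N$ for $\Lambda$, and equals $d-1$ for $\Omega$. Hence the genus of $Y$ satisfies $2\gamma-2<-N+3N(d-1)/d$, so $\gamma\le N$.

By the Hasse-Weil bound, $Y$ has at least $q+1-2N\sqrt q>dN$ rational points. There are at most $d$ branch points, including $\infty$. So some rational point of $Y$ lies over an unbranched $b\in k$, and $b$ has three preimages in $k$. This is a contradiction.
\end{proof}

\begin{Th}\label{degrees}
Let $2^n\ge4d^6$. A $2$-to-$1$ polynomial of degree $d$ over $\gf_{2^n}$ exists if and only if $d$ is even and $\gcd(d,2^n-1)=1$.
\end{Th}
\begin{proof}
If the conditions hold, then $X^{d/2}$ permutes $k$, so $X^d+X^{d/2}$ is $2$-to-$1$. Conversely, write a $2$-to-$1$ polynomial as $f(X^{2^e})$ with $f$ separable. Then $f$ is $2$-to-$1$, so it is $2$-bounded and not exceptional. Now apply Lemma \ref{basic}(b).
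\end{proof}

\section{Four classes of $2$-to-$1$ polynomials over $\gf_{2^n}$}
\begin{table}[!htbp]
\caption{Indecomposable $2$-to-$1$ polynomials over $\gf_{2^n}$.
In Classes II--IV, $Q=2^j$ with $j$ even and $\gcd(j,n)=1$.}
\centering
\begin{tabular}{cllc}
\toprule
Class & Polynomial & Condition & Degree\\
\midrule
I & $X\big(X^{(2^m-1)/r}+1\big)^r$ & $r$ odd, $m$ the order of $2$ mod $r$, $\gcd(m,n)=1$ & $2^m$\\
II & $R^Q+R+X\,D_{Q-1}(R,X^{Q+1})$ & $R=X^Q+X+a$, $a\in k^*$ & $Q^2$\\
III & $M_r$ & $r\mid Q+1$ & $Q(Q-1)/2$\\
IV & $N_a$ & $a\in k\setminus\gf_2$ & $Q(Q-1)/2$\\
\bottomrule
\end{tabular}
\end{table}

Note that $r=m=1$ in Class I gives $X^2+X$.

\begin{Lemma}\label{SL2}
Let $f$ have degree $Q(Q-1)/2$ and $G=\SL_2(Q)$, where $Q=2^j\ge4$ and $\gcd(j,n)=1$. If $j$ is odd, then $f$ is exceptional. If $j$ is even, then $f$ has type $2$ and is equivalent to a polynomial of Class III or IV.
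\end{Lemma}
\begin{proof}
The element $\sigma$ normalizes the Borel subgroup $I$ and acts on $I/P\cong\gf_Q^*$ as the $q$-th power. So, up to an inner automorphism, it induces the $q$-power field automorphism of $G$.

Realize $G$ as the group of M\"obius transformations over $\gf_{Q^2}$ preserving $\mu_{Q+1}$. Then $\Omega$ is the set of pairs $\{z,z^{-Q}\}$ with $z\in\mathbb P^1(\gf_{Q^2})\setminus\mu_{Q+1}$. An element of $\sigma G$ with a fixed point is conjugate to one fixing $\{0,\infty\}$, that is, to $z\mapsto\zeta z^{\pm q}$ with $\zeta\in\mu_{Q+1}$.

If this map fixes another pair, then $\nu=z^{Q+1}\in\gf_Q\setminus\gf_2$ satisfies $\nu^q=\nu^{\pm1}$. Hence $\nu\in\gf_Q\cap\gf_{q^2}$. For odd $j$ this is impossible, so $f$ is exceptional by (\ref{avg}).

For even $j$ it forces $\nu\in\gf_4\setminus\gf_2$. Fix one such $\nu$, and represent each candidate pair by its member $z$ of norm $\nu$. According to the sign, the pair is fixed exactly when $z^{q+Q}=\zeta^{-1}$, or when $z^{q+1}=\zeta$. We have $\gcd(q\pm1,Q+1)=1$, because $\gcd(q^2-1,Q^2-1)=3$ and $3\nmid Q+1$. So each of $z^{q+Q}$ and $z^{q+1}$ maps the elements of norm $\nu$ bijectively onto $\mu_{Q+1}$. Thus there is exactly one further fixed point, and $f$ has type $2$.

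By Lemma \ref{GZ} it remains to treat $f=c_1M_r(\lambda(X+b))+c_0$ with constants in $\kb$. If $r<Q+1$, then $b$ is the only unramified point over the only finite branch point, so $b\in k$. If $r=Q+1$, then the coefficient of $X^{\deg f-Q/2}$ in $f$, divided by the leading coefficient, is $b^{Q/2}$, so again $b\in k$. Since $M_r=X+X^{r+1}+\cdots$ lies in $Xk[X^r]$, the polynomial $f$ is equivalent to $\lambda^{-1}M_r(\lambda X)$ with $\lambda^r\in k$. As $\gcd(r,q-1)=1$, we may take $\lambda\in k$.
\end{proof}

\begin{Th}\label{classes}
For every $n$, the polynomials of Table I are indecomposable and $2$-to-$1$ over $\gf_{2^n}$.
\end{Th}
\begin{proof}
We show that each polynomial $f$ in the table is indecomposable of type $2$ and has at most one finite branch point. Then all fibres on $k$, with at most one exception, have size $0$ or $2$. The remaining fibre has even size, since $q$ is even. Its size is the average of $\fix$ over a subset of $\sigma G$ (a coset of an inertia group), so it is at most $2$.

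For Classes III and IV, use Lemmas \ref{GZ} and \ref{SL2}.

\emph{Class I.} Put $x=w^r$, $u=w^{2^m}+w$ and $t=u^r$, so that $t=f(x)$. The extension $\kb(w)/\kb(t)$ is Galois with group $\gf_{2^m}\rtimes\mu_r$, and it is branched only over $0$ and $\infty$. Since $\mu_r$ generates the field $\gf_{2^m}$, the group is primitive on the conjugates of $x$. The elements of $\sigma G$ fixing $x$ act on $\gf_{2^m}$ as $v\mapsto\zeta v^q$. Each has exactly one nonzero fixed vector, because $\gcd(q-1,2^m-1)=1$.

\emph{Class II.} Let $\alpha^{Q^2}+\alpha=z^Q+a/z$ and $\beta=z+\alpha^Q$, so that
$$\alpha^Q+\beta=z,\qquad \beta^Q+\alpha=a/z.$$
The function $z^Q+a/z$ has a simple pole at $0$. Hence $\kb(\alpha,\beta)/\kb(z)$ has degree $Q^2$, and it is unramified outside $z=0,\infty$. The maps sending $(\alpha,\beta)$ to
$$(\alpha+v,\beta+v^Q)\ \ (v\in\gf_{Q^2}),\qquad(\zeta\alpha,\zeta^{-1}\beta)\ \ (\zeta\in\mu_{Q+1}),\qquad(\beta,\alpha)$$
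generate a primitive affine group $\gf_{Q^2}\rtimes G_0$, with $G_0$ dihedral of order $2(Q+1)$. Its fixed field is $\kb(t)$, where $t=z^{Q+1}+(a/z)^{Q+1}$. The only branch points are $t=0,\infty$.

Put $x=\alpha\beta$, which is fixed by $G_0$. Multiplying the two displayed equations gives $\alpha^{Q+1}+\beta^{Q+1}=x^Q+x+a=R(x)$. Expanding $t$ then gives
$$t=R(x)^Q+R(x)+x\big(\alpha^{Q^2-1}+\beta^{Q^2-1}\big)=f(x).$$
As $\deg f=Q^2$, the fixed field of $G_0$ is $\kb(x)$. The elements of $\sigma G$ fixing $x$ act on $\gf_{Q^2}$ as $v\mapsto\zeta v^q$ or $v\mapsto\zeta v^{qQ}$. Each has exactly one nonzero fixed vector, because $n$ and $n+j$ are coprime to $2j$.
\end{proof}

\begin{Rem}\label{models}
\emph{In both constructions, $E$ is the Galois closure over $\kb(t)$ of the cover
\begin{equation}\label{tower}
y^2+y=u,\qquad t=D_r(u,a).
\end{equation}
For Class I take $a=0$ and $y=\sum_{i<m}w^{2^i}$. For Class II take $r=Q+1$, $u=z+a/z$ and $y=W(\alpha+\beta)$.}
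\end{Rem}

\section{Classification of $2$-to-$1$ polynomials over $\gf_{2^n}$}
We call a polynomial \emph{basic} if it is equivalent to one in Table I.

\begin{Th}\label{main}
Let $f\in\gf_{2^n}[X]$ have degree $d$, where $2^n\ge4d^6$, and write $f=f_1\circ\dots\circ f_s$ with each $f_i$ indecomposable. Then $f$ is $2$-to-$1$ if and only if the following conditions hold.
\begin{enumerate}[(1)]
\item Each $f_i$ is exceptional or basic, and at least one is basic.
\item If $f_i$ and $f_l$ are basic, $i<l$, and no component between them is basic, then $f_i$ is injective on $f_{i+1}\circ\dots\circ f_l(\gf_{2^n})$.
\end{enumerate}
In particular, an indecomposable $f$ is $2$-to-$1$ if and only if it is basic.
\end{Th}

The theorem rests on the following proposition, which has no hypothesis on the size of $q$.

\begin{Prop}\label{key}
Let $g,h\in k[X]$ be separable, with $g$ indecomposable. If $g\circ h$ is $2$-bounded, then $g$ is exceptional or basic.
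\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F_i=f_i\circ\dots\circ f_s$ and $F_{s+1}=X$. Suppose that $f$ is $2$-to-$1$. Then no $F_i$ takes a value more than twice. If $f_i$ is inseparable, it is equivalent to $X^2$. Otherwise write $F_{i+1}=h(X^{2^e})$ with $h$ separable. Then $f_i\circ h$ is $2$-bounded by Lemma \ref{weil}, so $f_i$ is exceptional or basic by Proposition \ref{key}. As $f$ is not a permutation, (1) follows.

If $f_l$ is basic, then $F_l(k)\subseteq f_l(k)$, and $\#f_l(k)=q/2\le\#F_l(k)$. So $F_l(k)=f_l(k)$ and $F_l$ is $2$-to-$1$. Hence $f_i$ must be injective on $F_{i+1}(k)$, which is (2).

Conversely, assume (1) and (2). Descending induction, using Theorem \ref{classes}, shows that $F_l$ is $2$-to-$1$ with image $f_l(k)$ for each basic $f_l$. Hence $f$ is $2$-to-$1$.
\end{proof}

We now prove Proposition \ref{key}. The symbols $A,G,I,E,\Omega$ refer to $g$, and $\pi$ is the permutation character of $G$ on $\Omega$.

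\subsection{Two lemmas}
\begin{Lemma}\label{genus}
Let $H'<H\le G$ with $e=|H:H'|$ even. Suppose that $\Ind_{H'}^G1-\Ind_H^G1$ is a summand of $\pi-1$. Then $E/H'$ and $E/H$ have genus $0$, and each has a single point over $\infty$.
\end{Lemma}
\begin{proof}
For any $J\le G$, twice the genus of $E/J$ is the inner product of $\Ind_J^G1$ with the character of $H^1(E,\mathbb Q_\ell)$, where $\ell$ is an odd prime. The number of points of $E/J$ over $\infty$ is $\langle\Ind_J^G1,\Ind_I^G1\rangle$. Since $g$ is a polynomial, every constituent of $\pi-1$ is orthogonal to both of these characters.

So $E/H'$ and $E/H$ have the same genus $\gamma$ and the same number $\nu\ge1$ of points over $\infty$. These points are therefore totally, and wildly, ramified in $E/H'\to E/H$. The Hurwitz formula gives $(e-1)(2-2\gamma)\ge e\nu$. Hence $\gamma=0$ and $\nu=1$.
\end{proof}

\begin{Lemma}\label{sylow}
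Let $\Lambda$ be a $G$-set on which $I$ is transitive, let $L\trianglelefteq G$, and let $\ell$ be an odd prime. Then there are $\lambda\in\Lambda$ and a Sylow $\ell$-subgroup $S$ of $L$ such that $S_\lambda$ is a Sylow subgroup of $L_\lambda$ and $|S:S_\lambda\Phi(S)|\le\ell$, where $\Phi(S)$ is the Frattini subgroup.
\end{Lemma}
\begin{proof}
Let $c$ generate a Sylow $\ell$-subgroup of $I$, and let $\ell^a$ be the $\ell$-part of $|\Lambda|$. All orbits of $c$ have length at least $\ell^a$. A Sylow $\ell$-subgroup $\Sigma$ of $G$ containing $c$ has an orbit $\Sigma\lambda$ of length exactly $\ell^a$, and $c$ is transitive on this orbit.

Put $S=\Sigma\cap L$. Then $S_\lambda$ is a Sylow subgroup of $L_\lambda$, and a power of $c$ is transitive on the block $S\lambda$. This power acts transitively and affinely on $S/S_\lambda\Phi(S)\cong\gf_\ell^u$. If $u\ge2$, then $u+1\le\ell^{u-1}$, so an affine map of $\ell$-power order has order at most $\ell^{u-1}$. Thus $u\le1$.
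\end{proof}

\subsection{Affine groups}
\begin{Prop}\label{affine}
Let $g$ be separable and indecomposable with $A=V\rtimes A_0$ and $G=V\rtimes G_0$, where $V\cong\gf_2^m$ acts regularly.
\begin{enumerate}[(a)]
\item The image of $I$ in $G_0$ has odd order.
\item If $g$ is $2$-bounded, then $G_0$ is cyclic or dihedral, and $E/V$ has genus $0$.
\item If $g$ has type $2$, then $g$ is equivalent to a polynomial of Class I or II.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\widehat V$ be the character group of $V$, written additively. It is an irreducible $A_0$-module. We use the letters $I,P,\sigma$ also for their images in $A_0=A/V$. For $0\ne\chi\in\widehat V$, let $G_\chi$ be its stabilizer in $G_0$, and put
$$Y_\chi=E/(V\rtimes G_\chi),\qquad Z_\chi=E/(\ker\chi\rtimes G_\chi).$$
The character $\pi-1$ is the sum of the $\Ind_{V\rtimes G_\chi}^G\chi$, one for each nonzero $G_0$-orbit. By Lemma \ref{genus}, $Y_\chi$ and $Z_\chi$ are rational, with one point over $\infty$. In particular, \emph{$I$ and $G_0$ have the same orbits on $\widehat V$.} So a subspace invariant under $I$ and $\sigma$ is $0$ or $\widehat V$.

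(a) The fixed space of $P$ is such a subspace and is nonzero, so $P$ acts trivially. Thus the image of $I$ is a cyclic group $C$ of odd order $r$. The same argument, applied to subgroups of $C$, shows that $C$ is semiregular on $\widehat V\setminus\{0\}$. Hence $|G_0:G_\chi|=r$ for all $\chi\ne0$.

(b) Suppose that $\widehat V=V_1\oplus V_2$ with nonzero $C$-submodules. These are $G_0$-invariant, so $G_{\chi_1+\chi_2}=G_{\chi_1}\cap G_{\chi_2}$ for nonzero $\chi_i\in V_i$. All three groups have index $r$, so they coincide. As the $\chi_i$ are arbitrary, these groups are trivial. Thus $G_0=C$, and $E/V=Y_\chi$ is rational.

Otherwise we may identify $\widehat V=\gf_{2^m}$ and $C=\mu_r$, where $\mu_r$ generates the field. Suppose that Lemma \ref{linear}(b) holds with $u\ge2$. Then $\sigma$ is $\gf_{2^s}$-semilinear, and some element of $\sigma G_0$ fixes two independent vectors. It has at least $4$ fixed points on $\widehat V$, hence on $V$, which is excluded. So $G_0\le\Gamma\mathrm L_1(2^m)$, and $C$ is normal and self-centralizing in $G_0$.

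We may assume $r>1$. Put $e=|G_0:C|$. The curve $E/V$ has $e$ points over $\infty$. Each is fixed by $C$, and $C$ acts on their tangent spaces by $e$ distinct characters. The map $E/V\to Y_\chi$ has degree $e$. So a coordinate on $Y_\chi$ with its pole over $\infty$ has simple poles at these $e$ points and no other poles.

Decompose this function into eigenfunctions of $C$. Since the $e$ characters are distinct, a nonconstant component has exactly one pole, and that pole is simple. Thus $E/V$ is rational. Then $C$ has exactly two fixed points on $E/V$, so $e\le2$.

If $e=2$, the stabilizer of $1\in\gf_{2^m}$ is generated by $v\mapsto v^Q$, where $m=2j$ and $Q=2^j$. This map interchanges the two fixed points, so it inverts $\mu_r$, and $r\mid Q+1$. It also preserves every coset of $\mu_r$. Hence $r=Q+1$, and $G_0$ is dihedral.

(c) Every element of $\sigma G_0$ fixes exactly one nonzero vector of $V$, and hence of $\widehat V$. Let $\chi$ be the one fixed by $\sigma$. The set $C\chi$ is $A_0$-invariant, so it spans $\widehat V$. This identifies $\widehat V$ with a quotient of $\gf_2[C]$, that is, with a product of fields, in such a way that $\chi=1$ and $\sigma(v)=v^q$. Each factor is invariant under $C$ and $\sigma$, so there is only one factor.

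Therefore $m$ is the order of $2$ modulo $r$, and $\gcd(m,n)=1$. In the dihedral case the element $v\mapsto v^{qQ}$ also gives $\gcd(n+j,2j)=1$, so $j$ is even. If $r=1$, then $g$ is quadratic and equivalent to $X^2+X$. Assume $r\ge3$.

Since $\sigma$ fixes $\chi$, the covers $Z_\chi\to Y_\chi\to\mathbb P^1$ are defined over $k$. Choose a coordinate $u$ on $Y_\chi$ over $k$ such that $Z_\chi$ is given by $y^2+y=u+\text{const}$. By (b), $E/V$ has a coordinate $z$ on which $C$ acts by scaling and such that $u=z+a/z+b$, where $a=0$ exactly when $G_0=C$. Hence $t=c_1D_r(u+b,a)+c_0$. The right side lies in $k[u]$ and $r$ is odd, so comparing coefficients gives $a,b,c_0,c_1\in k$.

After linear changes over $k$, the cover $Z_\chi\to\mathbb P^1$ is therefore (\ref{tower}) over $\kb$. Its Galois closure is $E$, because the conjugates of $\ker\chi$ intersect trivially. By Remark \ref{models}, $g$ has the same Galois closure over $\kb(t)$ as the polynomial $g_0$ of Class I or II with parameters $r,a$.

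For both polynomials, a point stabilizer is the normalizer of a subgroup of order $r$ in $V\rtimes C$, and all these subgroups are conjugate. So $g(X)=g_0(\lambda X+\mu)$ with $\lambda,\mu\in\kb$. The pair $(\lambda,\mu)$ is unique, because $N_G(G_0)=G_0$. Hence $\lambda,\mu\in k$.
\end{proof}

\begin{Rem}
\emph{For exceptional $g$, part (b) is the characteristic $2$ case of a statement expected in \cite[\S1]{GZ}. We claim no priority for this by-product. The preprint \cite{Fan} has also been listed under a title announcing a classification of exceptional polynomials, although the version we consulted concerns tame covers with Galois closure of genus one. We do not use it.}
\end{Rem}

\subsection{Reduction of Proposition \ref{key}}
We use induction on the degree of $f=g\circ h$. By Lemma \ref{basic} we may assume that $f$ has type $2$, and hence even degree. Let $\tO$ be the set of roots of $f(X)-t$, which maps onto $\Omega$.

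Let $N$ be the kernel on $\Omega$ of the geometric monodromy group of $f$. The orbits of $N$ on $\tO$ are blocks, and they correspond to a polynomial $g\circ h_1$. This polynomial is $2$-bounded by (\ref{avg}). If $N\ne1$, it has smaller degree than $f$, and we are done.

So assume that $f$ and $g$ have the same group $G$. Then $I$ is transitive on $\tO$, so $P\ne1$. As $P$ is faithful on $\Omega$ with orbits of equal length, $|\Omega|$ is even.

If $A$ is affine, then $\deg h$ is odd by Proposition \ref{affine}(a). By Lemma \ref{basic}, $h$ is exceptional and $g$ is $2$-bounded. Proposition \ref{affine}(c) finishes this case.

From now on the socle $L\le G$ of $A$ is a direct power of a nonabelian simple group $T$. Fix $\tom\in\tO$ over $\omega\in\Omega$, and let $K=G_{\tom}$, so that $G=IK$. Let $\tau$ be an element of the Frobenius coset of $f$ that fixes $\tom$. We are free to multiply $\tau$ by elements of $K$. We shall use four facts.

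\begin{enumerate}[(F1)]
\item If $s\in G$ and $s^{-1}\tau s\tau^{-1}\in K$, then $\tau$ fixes $s\tom$. In particular $|C_G(\tau):C_K(\tau)|\le2$.
\item If $L_\omega\le K$, then no element of $\tau L$ fixes three points of $\Omega$. In particular, $L$ is not $3$-transitive on $\Omega$.
\item If $L_\omega$ is a direct product of nonabelian simple groups, none of the form $\SL_2(2^j)$, then $L_\omega\le K$.
\item $G$ has an element whose order is the odd part of $|L:K\cap L|$. Every normal subgroup of odd order in $I$ is central in $I$.
\end{enumerate}

Fact (F1) is immediate, and (F4) follows from $I=P\rtimes C$. Fact (F2) holds because $L\tom\to\Omega$ is then a bijection.

For (F3), the induction hypothesis and Lemma \ref{basic}(c) show that every indecomposable component of $h$ is exceptional or basic. By Lemmas \ref{FGS} and \ref{GZ} and Proposition \ref{affine}(b), the nonabelian composition factors of their geometric monodromy groups have the form $\SL_2(2^j)$. The same then holds for $h$. The geometric monodromy group of $h$ is induced by $G_\omega$ on the fibre over $\omega$, so the normal subgroup $L_\omega$ acts trivially on this fibre.

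\subsection{Product and diagonal actions}
By the O'Nan-Scott theorem \cite[Chapter 4]{DM}, either $L=T$, or $A$ has a product action or a diagonal action.

\emph{Product action.} Here $\Omega=\Delta^e$ and $L=L_0^e$ with $e\ge2$, where $L_0=T$ or $|\Delta|$ is a power of $|T|$. If an odd prime $\ell$ divided $|\Delta|$, the index in Lemma \ref{sylow} would be at least $\ell^e$. So $|\Delta|$ is a power of $2$, and Lemma \ref{simple}(a) applies.

Suppose that $T$ is alternating on $\Delta$. Then $L_\omega\le K$ by (F3). Multiplying $\tau$ by an element of $L$, we can make its return map along each cycle of coordinates the identity or a transposition. The resulting element has at least $|\Delta|-2$ fixed points, against (F2).

Suppose that $T=\PSL_2(p)$ and $|\Delta|=p+1\ge8$. \emph{The following argument is valid also for $e=1$.} Let $H\le G$ be the stabilizer of the first coordinate, and let $H'\le H$ be the stabilizer of a point of $\Delta$. Considering functions on $\Omega$ that depend on one coordinate, we see that Lemma \ref{genus} applies. So $E/H'\to E/H$ is given by a polynomial of degree $p+1$, with monodromy group contained in $\PGL_2(p)$.

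The wild inertia group of this polynomial at $\infty$ is transitive, so it is cyclic or dihedral of order at least $8$. Its normalizer is a $2$-group, so $I_0=I_1$ for this cover. As $I_1/I_2$ is elementary abelian, $I_2\ne1$. Hence $\infty$ contributes more than $2p$ to (\ref{RH}), which is impossible.

\emph{Diagonal action.} Here $L=T^e$ with $e\ge2$, and $L_\omega\cong T$. Suppose that a Sylow $\ell$-subgroup of $T$, with $\ell$ odd, needs $\delta$ generators. Lemma \ref{sylow} gives $(e-1)\delta\le1$. So $e=2$, and $T$ is listed in Lemma \ref{simple}(b).

We claim that $L_\omega\le K$. By (F3) we may assume $T=\SL_2(2^j)$. Apply Lemma \ref{sylow} to $\tO$. The group $S$ is a product of two cyclic groups of equal order, and $S_\lambda$ lies in a diagonal subgroup but not in $\Phi(S)$. So $S_\lambda$ is the whole diagonal subgroup. Hence $|L_\omega:K\cap L|$ is a power of $2$, and it equals $1$ by Lemma \ref{simple}(a).

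Identify $\Omega$ with $T$, so that $\tau$ acts as $x\mapsto\alpha(x)^{\pm1}$ with $\alpha\in\Aut(T)$. Multiplying $\tau$ by an element of $L_\omega$, we may take $\alpha$ to be a field automorphism (possibly trivial) or an outer involution of $\PSL_2(p)$. Then $\alpha$ fixes $1$ and at least two involutions, against (F2).

\subsection{Almost simple groups}
Now $L=T$, and we apply Lemma \ref{LX} to $G=IK$.

\textbf{Case 1: $K$ is not solvable.} We show that this case does not occur.

\emph{Family (i).} As $\tau$ normalizes $K\cap T$, it is induced by a semilinear map, which we scale so that it fixes $v$. In the linear case the stabilizer of $v$ is transitive on the vectors outside $\langle v\rangle$. So we may assume that $\tau$ fixes $v$, $e_1$ and $v+e_1$ for one such vector $e_1$.

In the other cases, scale the form so that $v$ has norm $1$. Then $\tau$ permutes the hyperbolic pairs $(e_1,e_2)$ in $v^\perp$. By Witt's theorem the stabilizer of $v$ is transitive on these pairs. So we may assume that $\tau$ fixes $v$, $v+e_1$ and $v+e_2$.

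In each case the three vectors lie in the orbit of $v$ and span distinct lines. By (F1), $\tau$ has three fixed points.

\emph{Family (ii).} In the same way we may assume that $\tau$ fixes a hyperbolic pair $(e_1,e_2)$ of the quadratic form. Then $\tau$ commutes with the element of order $3$ that acts as $e_1\mapsto e_2\mapsto e_1+e_2$ and is trivial on $\langle e_1,e_2\rangle^\perp$. This element does not preserve the quadratic form, against (F1).

\emph{The rows of \cite[Table 1.2]{LX}.}
\begin{itemize}
\item Rows 12--16, 24, 25 and 27, the entry $3^3{:}\PSL_3(3)$ of row 6, and the entries $A_6,S_6$ of row 11 belong to families (i) and (ii).
\item In rows 1, 3--5, 9, 10, 21, 23 and 28 the index $|T:K\cap T|$ is odd, whereas $|\Omega|$ is even.
\item In the other entries of rows 6 and 11, and in rows 7, 8, 17, 20 and 22, the index is divisible by $27$. In row 18 it is divisible by $9$, and in row 19 by $25$. In each case $\Aut(T)$ has no element of that order, against (F4).
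\item In row 2, $T=\PSL_2(16)$ and $I$ has a normal subgroup of order $17$. This subgroup is self-centralizing in $\Aut(T)$, against (F4) and $P\ne1$.
\item In row 26, $T=\Omega_8^+(2)$ and $K\cap T=A_9$. We may take $\tau$ to induce the identity or a transposition of $S_9$. A transposition acts as a reflection, so $C_T(\tau)$ contains $\mathrm{Sp}_6(2)$, whose order exceeds $2|A_9|$. This contradicts (F1).
\end{itemize}

\emph{Sporadic groups.} In \cite[Proposition 4.4]{LX}, consider first the entries where $K\cap T$ is a point stabilizer in a $3$-transitive action of a Mathieu group. These are excluded by (F2). In every other entry, $|\Omega|$ is odd, or $|T:K\cap T|$ is divisible by one of $9,25,81,343$ that is not an element order in $\Aut(T)$.

\emph{Alternating groups.} Let $T=A_u$. By \cite[Proposition 4.3]{LX} there are three possibilities. First, $u=8$ and $K\cap T$ has odd index $15$. Second, $K\cap T$ is a point stabilizer in a $3$-transitive action of degree $u$, against (F2). Third, $A_{u-i}\trianglelefteq K\le S_{u-i}\times S_i$ with $i\in\{2,3\}$, and $I$ is $i$-homogeneous.

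In the third case $I$ is primitive on $u$ letters and $P\ne1$, so $u\ge8$ is a power of $2$. If $i=2$, we may assume that $\tau$ induces one of
$$1,\qquad(7\,8),\qquad(1\,2)(3\,4)(5\,6),\qquad(1\,2)(3\,4)(5\,6)(7\,8),$$
where $K$ stabilizes $\{1,2\}$. Each commutes with $(1\,3\,5)(2\,4\,6)\notin K$, against (F1).

If $i=3$, then $I$ is $\mathrm{AGL}_1(8)$, $\mathrm{A\Gamma L}_1(8)$ or $\mathrm{A\Gamma L}_1(32)$, and only the first has $I/P$ cyclic. So $\tO=\Omega$ consists of the $56$ three-element subsets of $8$ letters. The coset $\tau T$ contains the identity or a transposition, against (F2).

\textbf{Case 2: $K$ is solvable.}

\emph{The rows of \cite[Table 4.1]{LX}.} Only two factors in this table have a nontrivial normal Sylow $2$-subgroup with cyclic quotient. They are $2^4{:}5$ in $\mathrm{PSU}_4(2)$ and $A_4$ in $\PSL_2(11)$.

In the first case $K\cap T$ is maximal of index $40$, with subdegrees $1,12,27$. So all three orbits of $T$ on $\Omega^2$ are $\tau$-stable. By (\ref{avg}), $\fix^2$ has mean $3$ on $\tau T$, while $\fix$ has mean $1$. This contradicts (F2).

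In the second case $\tO=\Omega=\mathbb P^1(\gf_{11})$. Since $A\ne G$, we have $G=T$. The point $\infty$ contributes $11+3b$ to the total of $22$ in (\ref{RH}), where $b\ge1$ is the ramification break. A finite branch point contributes at least $12$ if it is wild, $10$ if its inertia group has order $11$, and $8$ if that order is $3$ or $5$. So $b=1$, and there is one finite branch point, of order $e\le5$. The genus $\gamma$ of $E$ then satisfies
$$2\gamma-2=660\Big(-2+\frac{14}{12}+1-\frac1e\Big)\le-22,$$
which is absurd.

\emph{$T=\PSL_2(Q)$ and $U\le K$.} Then $\Omega=\mathbb P^1(\gf_Q)$, so $Q=p^e$ is odd. The case where $Q+1$ is a power of $2$ was excluded together with the product actions. So $p^{2e}-1$ has a primitive prime divisor $\ell$, by Zsigmondy's theorem.

The group $I\cap T$ lies in a dihedral group and has a unique subgroup of order $\ell$. By (F4), $I$ lies in the centralizer of this subgroup in $\Aut(T)$, which is cyclic of order $Q+1$. Hence $\tO=\Omega$ and $G\ge\PGL_2(Q)$. The Frobenius coset then contains a field automorphism, possibly trivial. This has at least $4$ fixed points, a contradiction.

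\emph{$T=\PSL_2(Q)$ and $U\trianglelefteq I$.} As $U$ is self-centralizing in $\Aut(T)$ and $P\ne1$, (F4) gives $Q=2^j$. The index of $T_\omega$ in $T$ divides $|I|$, which divides $Q(Q-1)j$. By Dickson's list of subgroups and the primitivity of $A$, the group $T_\omega$ is dihedral of order $2(Q+1)$. So Lemma \ref{GZ} applies.

If $Q=4$ and $G=S_5$, then $I=A_4$, and $G=IK$ forces $K=G_\omega$. Then $\tO=\Omega$ and $A=G$, so the Frobenius coset contains the identity, which is impossible. Thus $G=\SL_2(Q)$. Since $Q-1$ divides $\deg f$, Lemma \ref{basic}(b) gives $\gcd(j,n)=1$. By Lemma \ref{SL2}, $g$ is exceptional or basic.

This proves Proposition \ref{key}. \hfill$\square$

\subsection{Degrees congruent to $2$ modulo $4$}
\begin{Cor}\label{six}
Let $d\equiv2\pmod4$ and $2^n\ge4d^6$. A polynomial of degree $d$ is $2$-to-$1$ over $\gf_{2^n}$ if and only if it equals $e_1\circ h\circ e_2$, where $e_1,e_2$ are exceptional of odd degree, and either $h=X^2+X$, or $n$ is odd and $h$ is one of
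$$X^6+X,\qquad X^6+X^5+aX^3+a^2X\quad(a\in\gf_{2^n}).$$
In particular, for $n\ge18$, a polynomial of degree $6$ is $2$-to-$1$ if and only if $n$ is odd and it is equivalent to one of these sextics, to $X^6+X^3$, or to $(X^2+X+a)^3$ with $a\in\gf_{2^n}$.
\end{Cor}
\begin{proof}
Exactly one component has even degree. By Theorem \ref{main} it is basic, of degree $2$ or $6$, and condition (2) is empty. For $Q=4$ we have $M_5=X^6+X$ and $M_1(X+1)=X^6+X^5$. Also $N_a(X+1)=X^6+X^5+aX^3+a^2X$ up to an additive constant. For $a=1$ this sextic equals $(X^2+X+1)^3+1$, which is $2$-to-$1$ for odd $n$. Finally, an exceptional cubic exists only for odd $n$, and it is equivalent to $X^3$.
\end{proof}

The exceptional polynomials of odd degree are compositions of linear polynomials and Dickson polynomials $D_\ell(X,a)$, $a\in k$, of prime degree; see \cite[Corollary 1.3]{GRZ}. So Corollary \ref{six} is completely explicit.

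\begin{Rem}
\emph{Several basic components can occur. For odd $n$, the fibres of $X(X+1)^3$ are the pairs $\{z^3,(z+1)^3\}$. The sum $z^2+z+1$ of such a pair has trace $1$. So $X(X+1)^3$ is injective on the image of $X^2+X$, and their composition is $2$-to-$1$.}
\end{Rem}

\section{Conclusions}
For $2^n\ge4d^6$ we have determined the degrees of the $2$-to-$1$ polynomials over $\gf_{2^n}$, listed the indecomposable ones, and described the components of all the others. Two questions remain open. First, when there are several basic components, which requires $4\mid d$, condition (2) of Theorem \ref{main} is a criterion, and we have not listed the compositions that satisfy it. Second, we do not claim that the bound $4d^6$ is optimal. For $d=5$ it requires $n\ge16$, whereas the argument of \cite{LMQ}, which is special to that degree, works for $n\ge10$.

\end{document}
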